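\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\rank}{\mathit{rank}}
\newcommand{\size}{\mathit{size}}
\newcommand{\merge}{\mathit{merge}}
\newcommand{\nca}{\mathit{nca}}
\newcommand{\rootn}{\mathit{root}}
\newcommand{\nul}{\mathit{null}}
\newcommand{\update}{\mathit{update}}

\begin{document}

\title{A Short Proof of the Logarithmic Bound for Mergeable Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Georgiadis, Kaplan, Shafrir, Tarjan, and Werneck showed how to maintain an $n$-node heap-ordered forest under merges of root paths in $O(\log n)$ amortized time per operation, provided that there are no cuts. We give a simpler data structure and a simpler proof, with the same time and space bounds. A merge is a single bottom-up pass that assigns ranks as in disjoint set union, and no subtree sizes are stored. One telescoping inequality bounds the cost of all the searches. We also include short proofs of the other two upper bounds of Georgiadis et al.: $O(\log^2 n)$ amortized time per merge when cuts are allowed, and $O(\log n)$ worst-case time when there are neither cuts nor parent queries.
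\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a forest of rooted trees whose nodes are distinct elements of a totally ordered set. Let $p(v)$ be the parent of $v$, or $\nul$ if $v$ is a root, where $\nul$ is smaller than every node. The forest is \emph{heap-ordered} if $p(v)<v$ for all $v$. The \emph{mergeable trees problem} is to maintain such a forest, starting from the empty one, under these operations:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item $\mathit{parent}(v)$, $\rootn(v)$: Report the parent of $v$, or the root of its tree.
\item $\nca(v,w)$: Report the nearest common ancestor of $v$ and $w$ ($\nul$ if there is none).
\item $\mathit{insert}(v)$, $\mathit{delete}(v)$: Add an isolated node $v$, or remove a leaf $v$.
\item $\mathit{link}(v,w)$: Attach a root $v$ as a child of a node $w<v$.
\item $\mathit{cut}(v)$: Detach $v$ from its parent.
\item $\merge(v,w)$: Interleave the paths from $v$ and $w$ to their roots into one sorted path. Nodes on neither path keep their parents.
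\end{itemize}

The problem comes from an algorithm of Agarwal et al.~\cite{AEHW06} for pairing the critical points of a surface. Dynamic trees~\cite{AHLT05,ST83,ST85} handle every operation but merge, which may change linearly many arcs. Georgiadis, Kaplan, Shafrir, Tarjan, and Werneck~\cite{GKSTW}, extending~\cite{GTW06}, proved three upper bounds. In general, a merge takes $O(\log^2 n)$ amortized time. Without cuts it takes $O(\log n)$ amortized time; this is their main theorem. Without cuts and parent queries it takes $O(\log n)$ worst-case time.

Later work has treated related problems. For forests of paths, Iacono and \"Ozkan~\cite{IO10} obtained a logarithmic bound that allows cuts, and Karczmarz~\cite{Kar16} simplified their solution. Ding et al.~\cite{DGS25} and Bicsi and Bud\u{a}u~\cite{BB26} gave very simple structures for incremental minimum spanning trees, which represent the tree being merged only implicitly and do not report its parents. De Man et al.~\cite{DDG25} maintain that tree explicitly, in $O(c\log(1+n/c))$ time for an edge insertion that changes $c$ parents. We know of no proof of the main theorem simpler than the original.

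That proof partitions the forest into paths on which $\lfloor\lg \size\rfloor$ is constant and stores each path in a finger search tree. A merge first climbs to the nearest common ancestor, recording its route. It then descends, maintaining a difference encoding of the sizes and repairing the partition by a case analysis. One lemma counts the steps, and another divides the searches into two types and distributes their cost among the nodes.

We keep the ranked paths and the finger search trees, and replace the rest by means of two observations. First, a rank need only certify a \emph{lower} bound on a size. Ranks can therefore be assigned bottom-up, as in union by rank~\cite{TvL84}, and merging becomes the usual merging of two linked lists with one shortcut. Second, the cost of searching can be bounded without reference to ranks, by one inequality for the sum of the logarithms of the sizes. Section~\ref{sec:rank} gives this proof and does not depend on the other two technical sections. Sections~\ref{sec:cuts} and~\ref{sec:implicit} prove the first and third bounds. There the algorithms are essentially those of~\cite{GKSTW}, and the arguments are adapted from known ones.

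We use the following terminology. A node counts as its own ancestor and descendant, and $\size(x)$ is the number of descendants of $x$. Two nodes are \emph{related} if one is an ancestor of the other. The \emph{top} of a set of pairwise related nodes is its smallest node, and the \emph{bottom} is its largest. We write $\lg$ for $\log_2$. A link is a special case of a merge, and we count it as one. As in~\cite{GKSTW}, $m$ is the number of merges and $n\le 2m$ is the number of nodes that ever take part in one; all other nodes stay isolated. We assume $n\ge2$. Also as in~\cite{GKSTW}, we leave deleted nodes in place. This is harmless, because a deleted node never becomes an ancestor of an undeleted one. All the structures below use space linear in the number of insertions.

Given an operation $\merge(v,w)$, where we may assume $v\ne w$, let $P$ and $Q$ be the paths from $v$ and $w$ to their roots. Let $M$ be $P\cup Q$ in decreasing order. The merge turns $M$ into a path, so \emph{ancestors remain ancestors}. The nodes of $P\cap Q$ come last in $M$. The rest of $M$ divides into \emph{runs} $R_1,\dots,R_k$, which are maximal segments lying alternately in $P\setminus Q$ and in $Q\setminus P$. We denote the bottom and top of $R_i$ by $b_i$ and $t_i$.

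\section{Merging with Cuts}
\label{sec:cuts}

In this section and in Section~\ref{sec:implicit} we use top trees~\cite{AHLT05}. They maintain an unrooted forest in linear space, with $O(\log n)$ worst-case time for each of the following: adding or removing an edge, testing connectivity, finding the smallest node of a tree, and finding the smallest node of a path together with a path edge incident to it. They also present any requested path as a binary hierarchy of subpaths of height $O(\log n)$, so a sorted path can be searched in $O(\log n)$ time.

Store the forest in top trees, and keep parent pointers as well. Roots are tree minima and nearest common ancestors are path minima. To do $\merge(v,w)$, repeat the following step until $v=w$ or one of them is $\nul$:
\begin{quote}
Swap $v$ and $w$ if $v<w$. Find the smallest ancestor $t$ of $v$ with $t>w$. Set $v\gets p(t)$, and then make $w$ the parent of $t$.
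\end{quote}
Step $i$ finds $t=t_i$ and attaches it to the next node of $M$. Thus a merge with $k$ runs takes $O(k\log n)$ time. We count runs with the potential of Farach and Thorup~\cite{FT98}, as do~\cite{GKSTW,IO10}.

\begin{lemma}
\label{lem:count}
Even with cuts, $m$ merges have at most $m(2+\lg n)$ runs in total.
\end{lemma}
\begin{proof}
Number the nodes $1,\dots,n$ in order, and let $\Psi$ be the sum of $\lg(x-p(x))$ over all nonroots $x$. It starts at zero, is never negative, and is not increased by a cut. Consider a merge with $k\ge2$ runs. It gives $t_i$ the new parent $b_{i+1}$ for each $i<k$, and changes no other parent. Put $g_i=t_i-b_{i+1}$. For $i\le k-2$ the old parent of $t_i$ is $b_{i+2}$, and $t_i-b_{i+2}\ge g_i+g_{i+1}\ge2\sqrt{g_ig_{i+1}}$. Hence
\[
\Delta\Psi\le\sum_{i=1}^{k-1}\lg g_i-\sum_{i=1}^{k-2}\lg\bigl(2\sqrt{g_ig_{i+1}}\bigr)
=\lg\sqrt{g_1g_{k-1}}-(k-2)\le 2+\lg n-k .
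\]
The last bound also holds for $k\le1$, when nothing changes. Sum over all merges.
\end{proof}

This proves the first bound.

\begin{theorem}
\label{thm:cuts}
Mergeable trees can be maintained in $O(\log^2n)$ amortized time per merge and $O(\log n)$ worst-case time per operation of any other kind.
\end{theorem}

\section{Mergeable Trees via Union by Rank}
\label{sec:rank}

From now on there are no cuts. Besides keeping parent pointers, we partition the nodes into sorted \emph{lists}. Each list has a nonnegative integer \emph{rank}, fixed when the list is created. We write $L(x)$ for the list containing $x$ and $\rank(x)$ for the rank of that list. Every node points to the header of its list, which records the rank, the top, the bottom, and the operation that created the list. Three invariants hold between operations:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(I1)] Any two nodes in a list are related.
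\item[(I2)] For every nonroot $x$, either $L(x)=L(p(x))$ or $\rank(x)<\rank(p(x))$.
\item[(I3)] For every node $x$, $\size(x)\ge2^{\rank(x)}$.
\end{itemize}
By (I2), two related nodes of equal rank share a list with all the nodes between them. With (I1), this shows that each list is a path of the forest. By (I3), no rank exceeds $\lg n$. An inserted node gets a list of its own, of rank zero.

\subsection{Queries}

Queries work much as in~\cite{GKSTW}. A parent query reads a pointer. To \emph{advance} a node $v$, replace it by the parent of the top of $L(v)$; the result is $\nul$ or a node of higher rank. For $\rootn(v)$, advance $v$ until it is $\nul$ and return the last top seen.

For $\nca(v,w)$, while $L(v)\ne L(w)$ advance the node of smaller rank, or either one in a tie. By (I2) the list it leaves contains no ancestor of the other node, so no common ancestor is skipped. Return $\nul$ if a node becomes $\nul$, and return $\min\{v,w\}$ once the lists agree. Both queries take $O(\log n)$ worst-case time.

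\subsection{The Merging Algorithm}

To do $\merge(v,w)$, set $t\gets\max\{v,w\}$ and $y\gets\min\{v,w\}$, and repeat these lines:
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item If $p(t)>y$ and $p(t)\in L(t)$, set $t$ to the smallest node of $L(t)$ greater than $y$.
\item If $p(t)<y$, exchange the values of $p(t)$ and $y$.
\item If $p(t)=y$, set $y\gets\nul$.
\item If $p(t)=\nul$, stop. Otherwise call $\update(t,p(t))$ and set $t\gets p(t)$.
\end{enumerate}

The procedure $\update(t,x)$ establishes (I2) for the arc $(t,x)$. Let $r=\rank(t)$, and call a list \emph{fresh} if the current merge created it. If $L(x)=L(t)$ or $\rank(x)>r$, do nothing. Otherwise apply the first of these cases that fits:
\begin{description}
\setlength{\itemsep}{0pt}
\item[Case 1:] $\rank(x)<r$. Move $x$ to $L(t)$.
\item[Case 2:] $\rank(x)=r$, $L(t)$ is fresh, and $x$ is the bottom of $L(x)$. Move all of $L(t)$ to $L(x)$.
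\item[Case 3:] $\rank(x)=r$. Move $x$ to a new list of rank $r+1$.
\end{description}
Empty lists are discarded. We say that Cases 1 and 3 \emph{promote} $x$. Case 2 keeps the same descendants from being counted twice. For example, on three isolated nodes, $\merge(3,1)$ gives node 1 rank one. Then $\merge(3,2)$ gives node 2 rank one, and promoting node 1 again would violate (I3).

Lines 2--4 alone are the usual merge of two linked lists, in which $t$ steps through $M$ in order. Call the nodes of $M$ that are at least $t$ \emph{visited}. At the start of each iteration, the visited nodes other than $t$ have their final parents, all other nodes have their old parents, and the unvisited nodes of $M$ are the ancestors of $p(t)$ and of $y$. Moreover, if $y\ne\nul$, then $t$ lies on just one of $P$ and $Q$, and $y$ is the largest unvisited node of the other. Only visited nodes have changed lists.

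Line 1 is a shortcut that does not affect the outcome. When its test succeeds, lines 2--4 would do nothing but set $t\gets p(t)$. No node smaller than $t$ has been moved, so the part of $L(t)$ from $p(t)$ upward is still a path. Such idle iterations would therefore continue up to exactly the node chosen in line 1.

\begin{lemma}
\label{lem:invariants}
A merge preserves {\rm(I1)--(I3)}.
\end{lemma}
\begin{proof}
We may omit line 1. Ancestry and sizes refer to the forest after the merge, unless they are called old.

(I1) This holds at the start because ancestors remain ancestors. In Case 1, any node related to $t$ is related to its parent $x$. In Case 2, both lists lie on the path $M$: the fresh one consists of visited nodes, and the other of ancestors of $x$. Case 3 creates a one-node list.

(I2) An arc $(t,x)$ of $M$ satisfies (I2) after $\update(t,x)$. Later calls neither change the rank of a visited node nor separate two visited nodes in the same list. Any other arc $(c,x)$ is an old arc with $c\notin M$. Here $c$ is never moved, and $x$ either stays in its list or gains rank.

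(I3) Sizes do not decrease, so it suffices to check each promotion in turn. In Case 1, $\size(x)>\size(t)\ge2^r$. In Case 3 we find two disjoint sets of at least $2^r$ descendants of $x$. Since Case 2 does not apply, there are two possibilities.

Suppose that $L(t)$ is not fresh. Such a list receives no node until the walk reaches one of its original members, so some visited node $z$ began the merge in this list. Then $z$ and $x$ began in different lists of rank $r$, and were unrelated in the old forest. Their old subtrees are the two sets.

Suppose instead that $x$ is not the bottom of $L(x)$. By (I2) for the arcs already processed, every visited node is in $L(t)$ or has rank less than $r$. So no visited node is in $L(x)$, and none has been promoted out of it. Thus $L(x)$ is unchanged, and it contains an unvisited old child $c$ of $x$. All nodes of $M$ greater than $x$ are visited, so $c\notin M$. Hence $c$ and $t$ are distinct children of $x$, and their subtrees are the two sets.
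\end{proof}

\subsection{The Cost of Runs}

We shall see that line 1 needs at most one search per run, and that the search in a run $R$ takes time $O(2+\lg|R|)$. Call $2+\lg|R|$ the \emph{cost} of $R$. The next lemma concerns the forest alone and makes no use of the data structure. Its potential is the sum of logarithms familiar from splay trees~\cite{ST85}, but here it is applied to the forest being merged, where it can only increase.

\begin{lemma}
\label{lem:cost}
Without cuts, the runs of $m$ merges have total cost at most $2n\lg n+m(2+\lg n)$.
\end{lemma}
\begin{proof}
Let $\Phi=\sum_x\lg\size(x)$, so that $0\le\Phi\le n\lg n$. Fix a merge, and let $s_i$ be the old size of $t_i$. Let $x\in R_i$ with $i\ge2$. Before the merge, $x$ has size at most $s_i$ and is unrelated to $t_{i-1}$. Afterwards it is an ancestor of $t_{i-1}$. Its size therefore grows by a factor of at least $1+s_{i-1}/s_i$. No size decreases, and $(1+a)^d\ge1+da\ge2\sqrt{da}$ for $a\ge0$ and $d\ge1$. Hence
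\[
2\,\Delta\Phi\;\ge\;2\sum_{i=2}^k|R_i|\lg\Bigl(1+\frac{s_{i-1}}{s_i}\Bigr)
\;\ge\;\sum_{i=2}^k\Bigl(2+\lg|R_i|+\lg\frac{s_{i-1}}{s_i}\Bigr).
\]
The last terms telescope to $\lg(s_1/s_k)\ge\lg|R_1|-\lg n$. So the runs of this merge cost at most $2\,\Delta\Phi+2+\lg n$. Sum over all merges.
\end{proof}

\subsection{Lists as Search Trees}

We store each list in a level-linked $(2,4)$-tree. The only outside result used in Section~\ref{sec:rank} is the standard bound for these trees~\cite{BT80,HM82}:
\begin{quote}
Sorted lists can be kept in linear space so that deleting a given item, or inserting an item next to a given one, takes $O(1)$ amortized time. The neighbors of an item are available in $O(1)$ time, and a search that starts at a given item and ends $d$ positions away takes $O(\log(d+2))$ time.
\end{quote}

\begin{theorem}
\label{thm:main}
Without cuts, mergeable trees can be maintained deterministically, in linear space and using only comparisons on nodes, with these time bounds: $O(1)$ worst-case for parent, insert, and delete; $O(\log n)$ worst-case for root and nca; and $O(\log n)$ amortized for link and merge.
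\end{theorem}
\begin{proof}
It remains to bound the time for merges, which is spent on moves, searches, and iterations.

\emph{Moves.} Ranks never decrease, so there are at most $n\lg n$ promotions in all. A node enters a fresh list only by a promotion, and Case 2 moves it to a list that is not fresh. So there are at most $2n\lg n$ moves. Each takes $O(1)$ amortized time, header updates included, because its destination is known. In Case 1, $x$ goes directly above $t$. In Case 2, the nodes of $L(t)$ are added to the bottom of $L(x)$, top first.

\emph{Searches.} If the top of $L(t)$ is greater than $y$, line 1 reads its answer from the header. Otherwise $y\ne\nul$, and we search $L(t)$ starting at $t$. The nodes passed are consecutive in $M$ and greater than $y$, so they lie in one run. The search ends with $p(t)\le y$, that is, at the top of this run. Thus there is at most one search per run, and its time is at most a constant times the cost of the run.

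\emph{Iterations.} The rest of an iteration takes constant time. Consider an iteration other than the last of its merge. After line 1, either $p(t)\le y$ or $p(t)\notin L(t)$. If $p(t)\le y$, then $t$ is the top of a run. If not, then either $\update$ moves a node or $\rank(p(t))>\rank(t)$. The latter happens at most $\lg n$ times per merge, because $\rank(t)$ never decreases.

By Lemma~\ref{lem:cost}, the total time is $O((m+n)\log n)=O(m\log n)$.
\end{proof}

The $O((m+n)\log n)$ bound holds from any initial $n$-node forest that satisfies the invariants. The partition by $\lfloor\lg\size\rfloor$ satisfies them and can be built in linear time. Deleted nodes can therefore be reclaimed by periodic rebuilding, just as in~\cite{GKSTW}.

\section{Merging without Parents}
\label{sec:implicit}

If parent queries are also excluded, Georgiadis et al.\ store a different forest with the same path minima. Their method maintains a maximum spanning forest in which the weight of an edge is its smaller endpoint. This connection is known (see~\cite{BB26}), and the usual threshold argument for spanning forests can replace the five lemmas of the original proof.

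For an undirected graph $G$ on the nodes, let $G_z$ be the subgraph induced by the nodes that are at least $z$. Write $G\approx H$ if $G_z$ and $H_z$ have the same components for every $z$. Adding the same edge to both graphs preserves this relation.

Let $F$ be the mergeable forest. We keep an unrooted forest $H\approx F$ in top trees. In any forest, the smallest node on the path between $v$ and $w$ is the largest $z$ for which $v$ and $w$ are connected through nodes that are at least $z$. It is thus the same in $H$ as in $F$, where it is $\nca(v,w)$. Likewise $\rootn(v)$ is the smallest node in the tree of $H$ containing $v$. To do $\merge(v,w)$, first check whether $H$ has a path between $v$ and $w$. If so, remove an edge of this path incident to its smallest node. Then add the edge $vw$.

\begin{lemma}
\label{lem:implicit}
If $H\approx F$ and a merge changes these forests to $H'$ and $F'$, then $H'\approx F'$.
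\end{lemma}
\begin{proof}
We show that $H'\approx H+vw\approx F+vw\approx F'$; the middle relation is immediate. If an edge is removed, it lies on a cycle of $H+vw$ and is incident to the smallest node of that cycle. Whenever $(H+vw)_z$ contains the edge it contains the whole cycle, so the removal changes no component.

The graphs $F+vw$ and $F'$ differ only in edges with both ends in $M$. It is therefore enough to show that, in both graphs, the nodes of $M$ that are at least $z$ induce a connected or empty subgraph. In $F'$ they form an initial segment of the path $M$. In $F+vw$ they form initial segments of $P$ and $Q$, which are joined by $vw$ if both are nonempty.
\end{proof}

Each operation uses $O(1)$ top tree operations, which gives the third bound.

\begin{theorem}
\label{thm:implicit}
Without cuts and parent queries, mergeable trees can be maintained in $O(\log n)$ worst-case time per operation.
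\end{theorem}

\section{Remarks on Complexity}

As observed in~\cite{GKSTW}, one can sort $n$ items with $O(n)$ insertions, merges, and parent queries, so the merge bound of Theorem~\ref{thm:main} is optimal in the comparison model. Georgiadis et al.\ attain this bound with three kinds of search tree, including a hybrid based on splay trees. Our comparison has been with the shortest of their three proofs, the one using homogeneous finger search trees. We have not reanalyzed the splay tree variant.

We do not settle their conjecture that $O(\log n)$ amortized time is possible with cuts. Both (I3) and Lemma~\ref{lem:cost} rely on the fact that subtrees never shrink.

\end{document}
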